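\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Complete Choice and Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb N}}
\def\IR{{\mathbb R}}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\dom{{\rm dom}}
\def\id{{\rm id}}
\def\C{{\mathsf C}}
\def\T{{\mathsf T}}
\def\LPO{{\mathsf{LPO}}}
\def\leqW{\leq_{\mathrm W}}
\def\leqSW{\leq_{\mathrm{sW}}}
\def\equivW{\equiv_{\mathrm W}}
\def\equivSW{\equiv_{\mathrm{sW}}}
\def\lW{<_{\mathrm W}}
\def\leqC{\leq_{\mathrm W}^*}
\def\nleqC{\not\leq_{\mathrm W}^*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
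Brattka and Gherardi asked which closed choice problems are Weihrauch equivalent to their completions, and they proved that choice on Baire space, its completion and its totalization have three different degrees. We extend their theorem to a dichotomy for all projective computable metric spaces: the three degrees coincide if the space is compact, and they are pairwise different otherwise. No determinacy assumption is needed. The same dichotomy holds for homogeneous spaces of arbitrary complexity. It fails immediately beyond the projective hierarchy, namely for a non-compact subspace of Cantor space that is locally projective at all points but one. For arbitrary spaces we characterize the collapse of the three degrees, up to an oracle and a product with Cantor space, by the existence of a compact core.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

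Much of the Weihrauch lattice has been charted by comparing problems with closed choice $\C_X$ on a suitable computable metric space $X$ (see the survey \cite{BGP21}). The task is to find a point in a non-empty closed set $A\In X$, given open balls that exhaust its complement. There are two established ways of dropping the promise that $A$ is non-empty. They correspond to the statements
\begin{gather*}
(\forall A)(\exists x\in X\cup\{\bot\})(A\neq\emptyset\Longrightarrow x\in A),\\
(\forall A)(\exists x\in X)(A\neq\emptyset\Longrightarrow x\in A).
\end{gather*}
The first one yields the {\em completion} $\overline{\C_X}$, whose answer to the empty set need not denote a point. The second one yields the {\em totalization} $\T\C_X$. By \cite[Corollary~5.3]{BG21} one always has
\begin{equation}\label{eq:basic}
\C_X\leqSW\overline{\C_X}\leqSW\T\C_X,
\end{equation}
and $\C_X$ is called {\em complete} if $\C_X\equivW\overline{\C_X}$.

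The guiding question of Brattka and Gherardi in \cite{BG21} is which choice problems are complete. They answer it for a list of individual spaces, and their study culminates in the following result \cite[Theorem~11.6]{BG21}, where $*$ is the compositional product:
\begin{equation}\label{eq:BG}
\C_{\IN^\IN}\lW\overline{\C_{\IN^\IN}}\lW\T\C_{\IN^\IN}\lW\C_{\IN^\IN}*\overline{\C_{\IN^\IN}}\equivW\C_{\IN^\IN}*\T\C_{\IN^\IN}.
\end{equation}
Their examples suggest that compactness is the dividing line. We prove that this is so for all projective spaces, and that it is not so in general.

\begin{enumerate}
\item For a projective space $X$ both reductions in \eqref{eq:basic} are equivalences if $X$ is compact, and both are strict otherwise. In the latter case not even $\LPO\times\overline{\C_X}$ reduces to $\T\C_X$, and no oracle helps. This is Theorem~\ref{thm:dichotomy}, which contains \eqref{eq:BG} as the case $X=\IN^\IN$.
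\item There is a non-compact $X\In2^\IN$, which is a countable union of projective sets, with $\C_X\equivSW\overline{\C_X}\equivSW\T\C_X$ (Theorem~\ref{thm:example}).
\item For every space of the form $X\times2^\IN$ either both reductions in \eqref{eq:basic} can be reversed continuously or neither can. The former happens exactly if $X$ has a compact core (Theorem~\ref{thm:core}). The notion of a core also yields the dichotomy for all homogeneous spaces (Corollary~\ref{cor:homogeneous}).
\end{enumerate}

Table~\ref{tab:results} summarizes the situation. All proofs take place in ZFC.

\begin{table}[htb]
\begin{tabular}{lll}
space $X$ & degrees of $\C_X,\overline{\C_X},\T\C_X$ & reference\\\hline
compact & equal & Proposition~\ref{prop:compact}\\
non-compact, projective & pairwise different & Theorem~\ref{thm:dichotomy}\\
non-compact, homogeneous & pairwise different & Corollary~\ref{cor:homogeneous}\\
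non-compact, in general & can be equal & Theorem~\ref{thm:example}\\[0.2cm]
\end{tabular}
\caption{Choice, completion and totalization}
\label{tab:results}
\end{table}

The closest earlier results that we know of are the following.

\begin{enumerate}
\item[(a)] The three degrees coincide for Cantor space and for non-empty finite spaces \cite[Propositions~6.1 and 6.3]{BG21}. Total extensions of choice on computably compact spaces go back to Brattka, de Brecht and Pauly \cite[Lemma~4.7]{BBP12}.
\item[(b)] Besides \eqref{eq:BG}, it is known that $\C_\IN\lW\overline{\C_\IN}\lW\T\C_\IN$ and $\C_\IR\lW\overline{\C_\IR}$ \cite[Corollary~8.3, Proposition~10.1]{BG21}. The problem $\T\C_\IN$ was studied by Neumann and Pauly \cite{NP18}. Kihara, Marcone and Pauly \cite[Section~8]{KMP20} proved $\C_{\IN^\IN}\lW\T\C_{\IN^\IN}\lW\LPO\times\T\C_{\IN^\IN}$.
\item[(c)] Andrews, Lempp, Marcone, Miller and Valenti \cite{ALMMV} showed that every Weihrauch degree has some representative on Baire space whose totalization is strictly stronger. This does not decide what happens for the representative $\C_X$, or for the completion.
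\end{enumerate}

The proofs for individual spaces use that the degree of $\C_X$ is well understood. In the case of \eqref{eq:BG}, it is closed under composition and it computes only Borel functions. No such information is available for a general space. We work instead with the class $\Gamma_X$ of projections of closed sets along $X$. If one of the reductions in \eqref{eq:basic} can be reversed, then a diagonal argument shows that $\Gamma_X$ is closed under certain complements. For non-compact $X$ this lets $\Gamma_X$ climb through the entire projective hierarchy.

Section~\ref{sec:prelim} fixes the notation, and section~\ref{sec:compact} treats compact spaces. In section~\ref{sec:projections} we introduce $\Gamma_X$, and section~\ref{sec:complementation} contains the diagonal argument. The dichotomy is proved in section~\ref{sec:projective}, and the counterexample is constructed in section~\ref{sec:example}. In section~\ref{sec:arbitrary} we turn to arbitrary spaces. Section~\ref{sec:Baire} is independent of the others and gives a short positive answer to \cite[Question~11.8]{BG21}.

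\section{Completion and Totalization}
\label{sec:prelim}

Throughout, $X$ is a {\em computable metric space}: it carries a metric $d$ and a dense sequence $\alpha:\IN\to X$ such that $d(\alpha(i),\alpha(j))$ is computable in $i,j$. Thus $X$ is non-empty, but it need not be Cauchy complete. We call $X$ {\em projective} if it is homeomorphic to a projective subset of a Polish space. For the basic facts on projective sets we refer to \cite{Kec95}.

Points are given by the Cauchy representation $\delta$, where $\delta(q)=x$ means that $d(\alpha(q(n)),x)\leq2^{-n}$ for all $n$. Let $(B_m)_{m\in\IN}$ be the standard list of open balls with a center $\alpha(i)$ and a non-negative rational radius. Some of these are empty. Every $p\in\IN^\IN$ is a name of the closed set
\[\psi(p):=X\setminus\bigcup_{i\in\IN}B_{p(i)}.\]
We write $\widehat n$ for the constant sequence with value $n$, and $p|_n$ for the prefix of $p$ of length $n$. For a subset $F$ of a product we write $F_z:=\{x:(z,x)\in F\}$.

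An {\em answer} of a problem to a name of an instance is a name of a solution. We have $f\leqW g$ if there are computable partial maps $K,H$ with the following property: for every name $p$ of an instance of $f$, the sequence $K(p)$ names an instance of $g$, and $H(p,q)$ is an answer of $f$ to $p$ for each answer $q$ of $g$ to $K(p)$. If $H$ does not use $p$, then we write $f\leqSW g$. If $K,H$ are only required to be continuous, then we write $f\leqC g$. This is the same as reducibility relative to some oracle.

The compositional product $f*g$ is the greatest degree of a composition $f_0\circ g_0$ with $f_0\leqW f$ and $g_0\leqW g$. It is associative and monotone, and $f\times g\leqW f*g$ \cite{BGP21}. The problem $\LPO:\IN^\IN\to\{0,1\}$ has value $0$ exactly on the sequences that contain a zero.

A sequence $r\in\IN^\IN$ is a {\em padded name} of $x\in X$ if deleting its zeros and subtracting one from the remaining entries leaves a $\delta$--name of $x$. For instance, $q+1$ is a padded name of $\delta(q)$. The three problems of interest accept the following answers to $p$.
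\begin{center}
\begin{tabular}{lll}
 & $\psi(p)\neq\emptyset$ & $\psi(p)=\emptyset$\\\hline
$\C_X$ & $\delta$--names of points of $\psi(p)$ & not an instance\\
$\overline{\C_X}$ & padded names of points of $\psi(p)$ & all of $\IN^\IN$\\
$\T\C_X$ & $\delta$--names of points of $\psi(p)$ & all of $\dom(\delta)$
\end{tabular}
\end{center}
In the definition of the completion in \cite{BG20,BG21} the input is padded as well. This does not affect the strong degree, since one can read each padding symbol as an empty ball.

The next lemma translates between closed relations and continuous maps on names.

\begin{lemma}[Closed families]
\label{lem:families}
Let $Z\In\IN^\IN$. A set $F\In Z\times X$ is closed if and only if there is a continuous $\kappa:Z\to\IN^\IN$ with $\psi\kappa(z)=F_z$ for all $z\in Z$.
\end{lemma}
\begin{proof}
The set $\{(p,x):x\in\psi(p)\}$ is closed, which gives one direction. If $F$ is closed, then let $\kappa(z)\langle n,m\rangle:=m$ if $\{z'\in Z:z'|_n=z|_n\}\times B_m$ is disjoint from $F$, and let it be the number of an empty ball otherwise.
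\end{proof}

Continuous maps between computable metric spaces have continuous realizers \cite{Wei00}. Together with Lemma~\ref{lem:families} this shows that the $\leqC$--degree of $\C_X$ depends only on the homeomorphism type of $X$.

\section{Choice on Compact Spaces}
\label{sec:compact}

On Cantor space one can stop an enumeration of balls just before it covers the space \cite[Proposition~6.1]{BG21}. On a compact space that is not computably compact, such as $[0,a]$ for a non-computable left-c.e.\ real $a>0$, one cannot recognize finite covers. We therefore wait for evidence that the space is not yet covered.

\begin{proposition}[Compact spaces]
\label{prop:compact}
$\C_X\equivSW\overline{\C_X}\equivSW\T\C_X$ holds if $X$ is compact.
\end{proposition}
\begin{proof}
By \eqref{eq:basic} it suffices to compute from $p$ a name of a non-empty closed set that equals $\psi(p)$ whenever $\psi(p)\neq\emptyset$. Let $a_i$ and $r_i$ be the center and the radius of $B_{p(i)}$, and put
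\[U_s:=\bigcup_{i\leq s}\{x\in X:d(x,a_i)<r_i-2^{-s}\}.\]
These open sets increase, and their union is $X\setminus\psi(p)$. Call $s$ {\em confirmed} if there is a $j$ with $d(\alpha(j),a_i)>r_i-2^{-s}$ for all $i\leq s$. This condition is c.e.\ in $p$. Hence we can compute a name of the complement $A$ of the union of all $U_s$ with confirmed $s$. Each of these $U_s$ is a proper subset of $X$, so $A\neq\emptyset$ by compactness. If $x\in\psi(p)$, then any $j$ with $d(\alpha(j),x)<2^{-s}$ confirms $s$. In this case all $s$ are confirmed and $A=\psi(p)$.
\end{proof}

\section{Projections of Closed Sets}
\label{sec:projections}

By a {\em parameter space} we mean a space that is homeomorphic to a non-empty closed subset of $2^\IN$. Countable products of parameter spaces are parameter spaces, and so is the one-point compactification $\IN_\infty=\IN\cup\{\infty\}$.

\begin{definition}[Projection class]
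Let $Y$ be a separable metrizable space. A subset $D$ of a parameter space $Z$ belongs to $\Gamma_Y$ if $D=\{z\in Z:F_z\neq\emptyset\}$ for some closed $F\In Z\times Y$. It belongs to $\check\Gamma_Y$ if $Z\setminus D\in\Gamma_Y$.
\end{definition}

For instance, $\Gamma_{2^\IN}$, $\Gamma_\IN$ and $\Gamma_{\IN^\IN}$ consist of the closed, the $F_\sigma$ and the analytic sets, respectively. The first example shows that countable unions have to be absent from the following list.

\begin{lemma}[Projection classes]
\label{lem:Gamma}
Let $Y$ be a non-empty separable metrizable space.
\begin{enumerate}
\item $\Gamma_Y$ contains all closed sets. It is closed under finite unions, under intersections with closed sets, and under images and preimages along continuous maps between parameter spaces.
\item $\Gamma_{Y\times2^\IN}=\Gamma_Y$, and $\Gamma_{V}\In\Gamma_Y$ for every closed $V\In Y$.
\item If $Y$ is not compact, then $\Gamma_Y$ contains all $F_\sigma$ sets.
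\item If $Y$ is projective, then all sets in $\Gamma_Y$ are projective.
\item $\check\Gamma_Y\not\In\Gamma_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $h$ is a continuous map between compact metrizable spaces, then $h\times\id_Y$ is a closed map. This yields the claim on images in (1) and the inclusion $\Gamma_{Y\times2^\IN}\In\Gamma_Y$. The remaining parts of (1) and (2), as well as (4), are immediate from the definition.\\
(3) There are distinct points $y_0,y_1,\dots$ that form a closed discrete subset of $Y$. If the sets $C_k\In Z$ are closed, then $\bigcup_kC_k\times\{y_k\}$ is closed and projects onto $\bigcup_kC_k$.\\
(5) Let $(O_n)_{n\in\IN}$ be a base of $2^\IN\times Y$. The sets $F^c:=(2^\IN\times Y)\setminus\bigcup_{c(n)=1}O_n$ with $c\in2^\IN$ are exactly the closed subsets of $2^\IN\times Y$. The set $\{(z,y):(z,y)\in F^z\}$ is closed, so its projection $D$ is in $\Gamma_Y$. If $2^\IN\setminus D$ were the projection of $F^c$, then $c\in D\iff c\notin D$.
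\end{proof}

Reductions act on names rather than on points. To handle this we restrict $\delta$ to a set on which it is a proper map. Representations of this kind are known from complexity theory in analysis \cite{Sch04}, and we give a direct construction.

\begin{lemma}[Proper names]
\label{lem:names}
There is a set $M\In\dom(\delta)$ with $\delta(M)=X$ and $\Gamma_M\In\Gamma_X$.
\end{lemma}
\begin{proof}
Let $f_{n,i}(x):=2^{-i}\max\{0,2^{-n}-d(x,\alpha(i))\}$ and $f_n:=\sup_if_{n,i}$. Each $f_n$ is continuous and positive, and the supremum is attained since $f_{n,i}\leq2^{-i}$. Let $M$ be the set of all $q\in\IN^\IN$ for which there is an $x\in X$ with
\begin{equation}\label{eq:names}
f_{n,q(n)}(x)=f_n(x)\quad\text{for all }n.
\end{equation}
This condition implies $\delta(q)=x$, and every $x$ satisfies it for some $q$.

It remains to show that $\{(z,\delta(q)):(z,q)\in G\}$ is closed in $Z\times X$ for every closed $G\In Z\times M$. Let $(z_j,q_j)\in G$ and $(z_j,\delta(q_j))\to(z,x)$. For each $n$ we have $2^{-q_j(n)}\geq f_n(\delta(q_j))\to f_n(x)>0$, so $(q_j(n))_j$ is bounded. Hence a subsequence of $(q_j)_j$ converges to some $q\in\IN^\IN$. By continuity $q$ and $x$ satisfy \eqref{eq:names}. Thus $q\in M$, $\delta(q)=x$ and $(z,q)\in G$.
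\end{proof}

\section{Complementation}
\label{sec:complementation}

We now isolate the property of $\Gamma_X$ that is enforced by reversing either of the reductions in \eqref{eq:basic}. For subsets $D_0,D_1,\dots$ of a parameter space $Z$ we regard
\[\bigoplus\nolimits_kD_k:=\{(z,k)\in Z\times\IN:z\in D_k\}\]
as a subset of the parameter space $Z\times\IN_\infty$.

\begin{definition}[Complementation property]
We say that $X$ has the {\em complementation property} if the following holds for all subsets $D_0,D_1,\dots$ of a parameter space $Z$: if $\bigoplus_kD_k\in\Gamma_X$, then $Z\setminus D_k\in\Gamma_X$ for some $k$.
\end{definition}

For constant sequences this says that $D\times\IN\in\Gamma_X$ implies $Z\setminus D\in\Gamma_X$. We need one lemma for each of the two reductions. In both proofs $M$ is the set from Lemma~\ref{lem:names}.

\begin{lemma}[Total relations]
\label{lem:total}
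Assume $\overline{\C_X}\leqC\C_X$. Let $Z$ be a parameter space and let $P\In Z\times\IN_\infty$ be in $\Gamma_X$. Then there is a $Q\In Z\times\IN_\infty$ in $\Gamma_X$ such that $Q_z\neq\emptyset$ for all $z\in Z$, and $Q_z\In P_z$ whenever $P_z\neq\emptyset$.
\end{lemma}
\begin{proof}
We can assume $Z\In2^\IN$. Let $P$ be the projection of the closed set $F\In Z\times\IN_\infty\times X$. The set $A:=\{(z,x):(\exists k)\,(z,k,x)\in F\}$ is closed, as $\IN_\infty$ is compact. We have $A_z\neq\emptyset\iff P_z\neq\emptyset$.

We first assign candidates $k$ to every $z\in Z$ and every $r\in\IN^\IN$, whether or not $r$ is a padded name. Put $L_0(z,r):=\IN_\infty$. For $n\geq1$ let $L_n(z,r)$ be the closure of the set of all $k\in\IN_\infty$ for which there is a triple $(z',k,x')\in F$ such that $z'|_n=z|_n$ and some padded name of $x'$ begins with $r|_n$. These compact sets decrease with $n$. Let $L(z,r)$ be the intersection of those that are non-empty. We claim:
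\begin{enumerate}
\item[(i)] $L(z,r)\neq\emptyset$, and $\{(z,r,k):k\in L(z,r)\}$ is closed.
\item[(ii)] If $r$ is a padded name of a point $x\in A_z$, then $L(z,r)\In P_z$.
\end{enumerate}
Non-emptiness follows from compactness. Moreover, $k\in L(z,r)$ holds if and only if for every $n$ we have $L_n(z,r)=\emptyset$ or $k\in L_n(z,r)$. Each of these conditions is closed, since $L_n(z,r)$ depends only on $z|_n$ and $r|_n$. This proves (i). In the situation of (ii) all $L_n(z,r)$ are non-empty. Given $k\in L(z,r)$, we can therefore choose $(z_n,k_n,x_n)\in F$ such that $k_n\to k$, $z_n|_n=z|_n$ and some padded name of $x_n$ begins with $r|_n$. Since $r$ has infinitely many non-zero entries, $x_n\to x$. Hence $(z,k,x)\in F$, which proves (ii).

By Lemma~\ref{lem:families} there is a continuous $\kappa$ with $\psi\kappa(z)=A_z$. Let $K,H$ witness $\overline{\C_X}\leqC\C_X$. The set
\[G:=\{(z,q)\in Z\times M:\delta(q)\in\psi K\kappa(z)\}\]
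is closed. Every $\kappa(z)$ names an instance of $\overline{\C_X}$. Hence all $G_z$ are non-empty, and $h(z,q):=H(\kappa(z),q)$ defines a continuous map $h:G\to\IN^\IN$. We put
\[Q:=\{(z,k):(\exists q\in G_z)\;k\in L(z,h(z,q))\}.\]
By (i) all $Q_z$ are non-empty and $Q\in\Gamma_M\In\Gamma_X$. If $P_z\neq\emptyset$, then $h(z,q)$ is a padded name of a point of $A_z$ for every $q\in G_z$, and (ii) yields $Q_z\In P_z$.
\end{proof}

The second lemma uses that $\T\C_X$ can semi-decide emptiness. For Baire space this observation underlies \cite[Proposition~11.4]{BG21}.

\begin{lemma}[Countable unions]
\label{lem:unions}
Assume $\T\C_X\leqC\overline{\C_X}$. Then every set in $\check\Gamma_X$ is a countable union of sets in $\Gamma_X$.
\end{lemma}
\begin{proof}
Let $Z\In2^\IN$ be a parameter space, let $F\In Z\times X$ be closed and let $W:=\{z:F_z=\emptyset\}$. Choose a continuous $\kappa$ with $\psi\kappa(z)=F_z$, and let $K,H$ witness the reduction. Let $V$ be the set of all $(z,r)$ such that $r$ is an answer of $\overline{\C_X}$ to $K\kappa(z)$. The map $h:V\to X$ with $h(z,r):=\delta H(\kappa(z),r)$ is continuous, and for $(z,r)\in V$ we have $z\in W\iff(z,h(z,r))\notin F$. Hence there is an open $O\In Z\times\IN^\IN$ with
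\begin{equation}\label{eq:open}
z\in W\iff(z,r)\in O\qquad\text{for all }(z,r)\in V.
\end{equation}
We claim that $W$ is the union of the two sets
\begin{align*}
W'&:=\{z:(z,\widehat0)\in O\},\\
W''&:=\{z:(\exists q\in M)(\delta(q)\in\psi K\kappa(z)\text{ and }(z,q+1)\in O)\}.
\end{align*}
Let $z\in W$. By \eqref{eq:open} we get $z\in W'$ if $\psi K\kappa(z)=\emptyset$, and $z\in W''$ otherwise. The inclusion $W''\In W$ also follows from \eqref{eq:open}. Finally, let $z\in W'$ and pick $r\in V_z$. Then $0^nr\in V_z$ for all $n$, and $(z,0^nr)\in O$ for large $n$. Thus $z\in W$, and the claim is proved.

The set $W'$ is open, and $W''$ is the projection of an $F_\sigma$ subset of $Z\times M$. So both are countable unions of sets in $\Gamma_X$.
\end{proof}

We come to the central step. Its second case is the diagonalization from K\"onig's theorem on sums and products of cardinals. Its first case is a variant in which each coordinate is chosen depending on the previous one.

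\begin{proposition}[Complementation]
\label{prop:complementation}
If $\overline{\C_X}\leqC\C_X$ or $\T\C_X\leqC\overline{\C_X}$, then $X$ has the complementation property.
\end{proposition}
\begin{proof}
Let $\bigoplus_kD_k\in\Gamma_X$, and suppose that none of the sets $W_k:=Z\setminus D_k$ is in $\Gamma_X$. We write $\mathbf z=(z_k)_k$ for points of $Z^\IN$ and consider
\[P:=\{(\mathbf z,k)\in Z^\IN\times\IN:z_k\in D_k\}\In Z^\IN\times\IN_\infty.\]
This set is obtained by intersecting $\{(\mathbf z,k,w):(w,k)\in\bigoplus_jD_j\}$ with the closed set $\{(\mathbf z,k,w):k=\infty\text{ or }w=z_k\}$ and projecting along $w\in Z$. Hence $P\in\Gamma_X$ by Lemma~\ref{lem:Gamma}~(1). We have $P_{\mathbf z}=\emptyset$ if and only if $\mathbf z\in\prod_kW_k$.

{\em Case 1: $\overline{\C_X}\leqC\C_X$.} We choose $Q$ for $P$ according to Lemma~\ref{lem:total}. Then
\begin{equation}\label{eq:wrong}
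(\mathbf z,k)\in Q\setminus P\Longrightarrow\mathbf z\in\prod\nolimits_jW_j.
\end{equation}
For $k\in\IN$ and $v\in W_k$ we define
\[S:=\{z_0:(\mathbf z,\infty)\in Q\},\qquad
S_{k,v}:=\{z_{k+1}:(\mathbf z,k)\in Q\text{ and }z_k=v\}.\]
These sets are in $\Gamma_X$ by Lemma~\ref{lem:Gamma}~(1). The pairs that occur in their definitions lie outside of $P$, so \eqref{eq:wrong} yields $S\In W_0$ and $S_{k,v}\In W_{k+1}$. By our supposition all these inclusions are proper. Hence we can recursively choose
\[z_0\in W_0\setminus S\quad\text{and}\quad z_{k+1}\in W_{k+1}\setminus S_{k,z_k}.\]
For the resulting sequence $\mathbf z$ the first choice ensures $\infty\notin Q_{\mathbf z}$, and the choice of $z_{k+1}$ ensures $k\notin Q_{\mathbf z}$. This contradicts $Q_{\mathbf z}\neq\emptyset$.

{\em Case 2: $\T\C_X\leqC\overline{\C_X}$.} The set $\prod_kW_k$ is the complement of the projection of $P$, so it is in $\check\Gamma_X$. By Lemma~\ref{lem:unions} it equals $\bigcup_kG_k$ for certain $G_k\in\Gamma_X$. The set $S_k:=\{z_k:\mathbf z\in G_k\}$ is in $\Gamma_X$ and is therefore a proper subset of $W_k$. If we choose $z_k\in W_k\setminus S_k$ for all $k$, then $\mathbf z$ lies in $\prod_kW_k$ but in no $G_k$. This is again a contradiction.
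\end{proof}

\section{Choice on Projective Spaces}
\label{sec:projective}

Compact spaces have the complementation property by Propositions~\ref{prop:compact} and \ref{prop:complementation}. Any other space with this property has to be very complicated.

\begin{proposition}[Projective sets]
\label{prop:projective}
If $X$ has the complementation property and is not compact, then $\Gamma_X$ contains all projective subsets of parameter spaces, and $X$ is not projective.
\end{proposition}
\begin{proof}
Let $\Lambda_0:=\mathbf\Sigma^0_2$ and $\Lambda_n:=\mathbf\Sigma^1_n$ for $n\geq1$. We have $\Lambda_0\In\Gamma_X$ by Lemma~\ref{lem:Gamma}~(3). Suppose $\Lambda_n\In\Gamma_X$. For $D\in\Lambda_n$ we have $D\times\IN\in\Lambda_n$, so the complement of $D$ is in $\Gamma_X$. Since $\IN^\IN$ is homeomorphic to a $G_\delta$ subset of $2^\IN$, every $\Lambda_{n+1}$ subset of a parameter space $Z$ is the projection of the complement of a $\Lambda_n$ subset of $Z\times2^\IN$. Thus $\Lambda_{n+1}\In\Gamma_X$ by Lemma~\ref{lem:Gamma}~(1). This proves the first claim. If $X$ were projective, then it would imply $\check\Gamma_X\In\Gamma_X$ by Lemma~\ref{lem:Gamma}~(4), in contradiction to Lemma~\ref{lem:Gamma}~(5).
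\end{proof}

This takes care of the first two separations in \eqref{eq:BG}. For the third one we use a counterpart for totalizations of the depletion principle \cite[Proposition~10.3]{BG21}. Related arguments occur in \cite{KMP20,ALMMV}.

\begin{lemma}[Depletion]
\label{lem:depletion}
$\LPO\times f\leqC\T\C_X$ implies $f\leqC\C_X$ for every problem $f$.
\end{lemma}
\begin{proof}
Let $K,H$ witness the first reduction. Let $V$ be the set of all $(t,p,q)$ such that $t\in\IN^\IN$, $p$ names an instance of $f$, and $q$ is an answer of $\T\C_X$ to $K(t,p)$. The map $(t,p,q)\mapsto\LPO(t)$ is continuous on $V$, since $H$ produces this value. Call a word $w$ of length $n$ {\em good} if there is a $q\in\dom(\delta)$ such that $(1^n\widehat0,p,q)\notin V$ for all $p$ that extend $w$.

Every name $p$ of an instance of $f$ has a good prefix. To see this, pick $q$ with $(\widehat1,p,q)\in V$ and use continuity at this point. Let $n(p)$ be the length of the shortest good prefix of $p$, and put $t_p:=1^{n(p)}\widehat0$. Then $p\mapsto t_p$ is continuous. By goodness some $q\in\dom(\delta)$ is not an answer to $K(t_p,p)$, so $\psi K(t_p,p)\neq\emptyset$. Hence $p\mapsto K(t_p,p)$ and the second component of $H((t_p,p),q)$ witness $f\leqC\C_X$.
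\end{proof}

The third reduction in \eqref{eq:BG} only needs completeness of the metric.

\begin{lemma}[Retraction]
\label{lem:retraction}
$\T\C_X\leqW\C_X*\overline{\C_X}$ holds if $X$ is Cauchy complete.
\end{lemma}
\begin{proof}
It suffices to compute from any $r\in\IN^\IN$ a name of a non-empty closed set $A$ such that $A=\{x\}$ if $r$ is a padded name of $x$. Removing the padding from $r$ leaves a finite or infinite sequence $u$. Put $a_n:=\alpha(u(n))$. Call $n$ {\em accepted} if $a_n$ exists and $d(a_i,a_{i+1})<2^{-i+1}$ for all $i<n$. This is c.e.\ in $r$, so we can compute a name of
\[A:=\{x\in X:d(x,a_n)\leq2^{-n+2}\text{ for all accepted }n\}.\]
The closed balls involved are nested, and hence $A\neq\emptyset$ by Cauchy completeness. If $r$ is a padded name of $x$, then all $n$ are accepted and $A=\{x\}$.
\end{proof}

We can now assemble the main result.

\begin{theorem}[Choice on projective spaces]
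\label{thm:dichotomy}
Let $X$ be a projective computable metric space. If $X$ is compact, then $\C_X\equivSW\overline{\C_X}\equivSW\T\C_X$. If $X$ is not compact, then the following hold:
\begin{enumerate}
\item $\C_X\lW\overline{\C_X}\lW\T\C_X\lW\C_X*\T\C_X$.
\item Neither $\LPO\times\overline{\C_X}$ nor $\C_X\times\overline{\C_X}$ is reducible to $\T\C_X$.
\item If $X$ is Cauchy complete, then $\T\C_X\lW\C_X*\overline{\C_X}$. If in addition $\C_X*\C_X\equivW\C_X$, then $\C_X*\overline{\C_X}\equivW\C_X*\T\C_X$.
\end{enumerate}
All the separations hold even with respect to $\leqC$.
\end{theorem}
\begin{proof}
The compact case is Proposition~\ref{prop:compact}. Let $X$ be non-compact. By Proposition~\ref{prop:projective} it lacks the complementation property, and this is the only use that we make of projectivity. Proposition~\ref{prop:complementation} yields $\overline{\C_X}\nleqC\C_X$ and $\T\C_X\nleqC\overline{\C_X}$. By Lemma~\ref{lem:depletion} the former implies $\LPO\times\overline{\C_X}\nleqC\T\C_X$.

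Next we show $\LPO\leqC\C_X$. Let $x_0,x_1,\dots$ be distinct points that form a closed discrete subset of $X$. The set
\[\{(t,x_0):\LPO(t)=1\}\cup\{(t,x_{k+1}):t(k)=0\}\In\IN^\IN\times X\]
is closed and has non-empty sections. From a name of a point in the section at $t$ one can continuously tell whether the point is $x_0$, and this determines $\LPO(t)$. So the reduction follows from Lemma~\ref{lem:families}.

Consequently $\C_X\times\overline{\C_X}\nleqC\T\C_X$, which completes (2). All the more, neither $\C_X*\overline{\C_X}$ nor $\C_X*\T\C_X$ is continuously reducible to $\T\C_X$. The reductions in (1) hold by \eqref{eq:basic} and because $\C_X$ has a computable instance. The first reduction in (3) is Lemma~\ref{lem:retraction}. Under the additional assumption it yields $\C_X*\T\C_X\leqW\C_X*\C_X*\overline{\C_X}\equivW\C_X*\overline{\C_X}$, and the converse follows from \eqref{eq:basic}.
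\end{proof}

Since $\C_{\IN^\IN}*\C_{\IN^\IN}\equivW\C_{\IN^\IN}$ by \cite[Corollary~7.6]{BBP12}, the whole of \eqref{eq:BG} is a special case. For projective spaces the question of Brattka and Gherardi has the following answer.

\begin{corollary}[Completeness and compactness]
\label{cor:compactness}
Let $X$ be a projective computable metric space. Then $\C_X$ is complete if and only if $X$ is compact.
\end{corollary}

\section{Choice beyond the Projective Hierarchy}
\label{sec:example}

By Propositions~\ref{prop:complementation} and \ref{prop:projective} a non-compact space with complete choice has to encode all projective sets. We show that a sequence of projective sets that converges to a single point is enough. Each member of the sequence contains certificates for the emptiness of closed subsets of the earlier members.

\begin{theorem}[Complete choice without compactness]
\label{thm:example}
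There is a non-compact computable metric space $X\In2^\IN$ with $\C_X\equivSW\overline{\C_X}\equivSW\T\C_X$ and such that $X\setminus0^n2^\IN$ is projective for every $n$.
\end{theorem}
\begin{proof}
We equip $2^\IN$ with its usual metric and with the dense set $E$ of eventually zero sequences. In this proof $B_m$ and $\psi$ refer to $2^\IN$. Thus each $B_m$ is empty or a cylinder, which can be computed from $m$. The map $e:\IN^\IN\to2^\IN\setminus E$ with $e(p):=0^{p(0)}10^{p(1)}1\dots$ is computable and injective. We define $Y_0:=\emptyset$,
\[Y_{n+1}:=Y_n\cup0^n1E\cup\{0^n1e(p):\psi(p)\cap Y_n=\emptyset\}\]
and $X:=\{\widehat0\}\cup\bigcup_nY_n$. By induction each $Y_n$ is projective. We have $Y_n=X\setminus0^n2^\IN$ and
\begin{equation}\label{eq:certificate}
0^n1e(p)\in X\iff\psi(p)\cap Y_n=\emptyset.
\end{equation}
Since $E\In X$, the subspace $X$ is a computable metric space, in which $p$ names the closed set $\psi(p)\cap X$. If $\psi(p)=2^\IN$, then $01e(p)\notin X$. So $X$ is a proper dense subset of $2^\IN$, and hence it is not compact.

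Given $p$, let $A:=\psi(p)\cap X$. As in the proof of Proposition~\ref{prop:compact}, it suffices to compute a name of a non-empty closed subset of $X$ that equals $A$ if $A\neq\emptyset$. We copy $p$ to the output as long as the listed balls do not contain $\widehat0$. If this goes on forever, then the output names $A$, and $\widehat0\in A$.

Otherwise let $s$ be minimal with $\widehat0\in B_{p(s)}$. We compute an $n$ such that $0^n2^\IN$ is contained in $B_{p(s)}$ and disjoint from all $B_{p(i)}$ with $i<s$. The point $y:=0^n1e(p)$ is computable from $p$ and lies in none of the balls copied so far. From now on we list all cylinders that are contained in some $B_{p(i)}$ and do not contain $y$. Then the output names $A\cup(\{y\}\cap X)$. Since $\psi(p)$ is disjoint from $0^n2^\IN$, we have $A=\psi(p)\cap Y_n$. By \eqref{eq:certificate} this means $y\in X\iff A=\emptyset$. Hence the output names $A$ if $A\neq\emptyset$, and it names $\{y\}$ otherwise.
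\end{proof}

In particular, Corollary~\ref{cor:compactness} does not extend to countable unions of projective sets.

\section{Choice on Arbitrary Spaces}
\label{sec:arbitrary}

In the space just constructed, emptiness can be certified away from the compact set $\{\widehat0\}$. We are going to prove that every space with complete choice has this shape.

\begin{definition}[Core]
A closed set $Y\In X$ is {\em small} if $\check\Gamma_Y\In\Gamma_X$. A {\em core} of $X$ is a compact set $C\In X$ such that every closed subset of $X$ that is disjoint from $C$ is small.
\end{definition}

Both notions are purely topological. The empty set is small, and so are closed subsets of small sets. By Lemma~\ref{lem:Gamma}~(5) the space $X$ itself is not small, so a core is never empty.

It is convenient to test smallness on a single set. For $z\in2^\IN$ we put $A_z:=X\setminus\bigcup\{B_m:(\exists n)\,z\langle n,m\rangle=1\}$. The relation $x\in A_z$ is closed. The continuous map $\gamma:\IN^\IN\to2^\IN$ with $\gamma(p)\langle n,m\rangle=1\iff p(n)=m$ satisfies $A_{\gamma(p)}=\psi(p)$. For closed $Y\In X$ we let
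\[N_Y:=\{z\in2^\IN:A_z\cap Y\neq\emptyset\}\quad\text{and}\quad E_Y:=2^\IN\setminus N_Y.\]
Then $N_Y\in\Gamma_Y$, and by Lemma~\ref{lem:families} every set in $\Gamma_Y$ is of the form $(\gamma\kappa)^{-1}(N_Y)$ with a continuous $\kappa$. Hence $Y$ is small if and only if $E_Y\in\Gamma_X$.

\begin{lemma}[Small sets]
\label{lem:small}
Let $X$ have the complementation property.
\begin{enumerate}
\item Finite unions of small sets are small.
\item Every locally finite sequence $(V_k)_{k\in\IN}$ of closed subsets of $X$ has a small member.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We first show $N_Y\times\IN\in\Gamma_X$ for small $Y$. We can assume $Y\neq\emptyset$. Let $D$ be the complement of $N_Y\times\IN$ in $2^\IN\times\IN_\infty$. Then
\[D\times\IN=(E_Y\times\IN_\infty\times\IN)\cup(2^\IN\times\{\infty\}\times\IN).\]
The complement of the first set on the right is the union of a set in $\Gamma_Y$ and a closed set. Hence this first set is in $\check\Gamma_Y\In\Gamma_X$. The second set is the intersection of a closed set with an open set, and open sets are in $\check\Gamma_Y\In\Gamma_X$. Thus $D\times\IN\in\Gamma_X$, and the complementation property yields $N_Y\times\IN\in\Gamma_X$.

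If $Y_1$ and $Y_2$ are small, then it follows that $N_{Y_1\cup Y_2}\times\IN=(N_{Y_1}\times\IN)\cup(N_{Y_2}\times\IN)$ is in $\Gamma_X$. Another application of the complementation property gives $E_{Y_1\cup Y_2}\in\Gamma_X$.\\
(2) By local finiteness $\{(z,k,x):k\in\IN,\ x\in A_z\cap V_k\}$ is closed in $2^\IN\times\IN_\infty\times X$. Hence $\bigoplus_kN_{V_k}\in\Gamma_X$, and so $E_{V_k}\in\Gamma_X$ for some $k$.
\end{proof}

These two facts yield a canonical core.

\begin{proposition}[Existence of a core]
\label{prop:core}
If $X$ has the complementation property, then the set $C$ of all points without a small neighborhood is a core of $X$.
\end{proposition}
\begin{proof}
The set $C$ is closed. Suppose that it is not compact. Then it contains a sequence $(x_k)_k$ without a cluster point in $X$. The closed balls of radius $2^{-k}$ around the points $x_k$ form a locally finite sequence. By Lemma~\ref{lem:small}~(2) one of them is small, which contradicts $x_k\in C$.

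Now let $Y$ be closed and disjoint from $C$. By the Lindel\"of property $Y$ is covered by the interiors $U_i$ of small sets $Y_i$ with $i\in\IN$. The closed sets $V_k:=Y\setminus\bigcup_{i<k}U_i$ decrease and have empty intersection, so they form a locally finite sequence. Hence some $V_k$ is small. Since $Y\In V_k\cup\bigcup_{i<k}Y_i$, Lemma~\ref{lem:small}~(1) shows that $Y$ is small.
\end{proof}

A space is {\em homogeneous} if its homeomorphisms act transitively on it. All topological groups, and in particular all normed spaces, are homogeneous. For such spaces no definability assumption is needed.

\begin{corollary}[Homogeneous spaces]
\label{cor:homogeneous}
Theorem~\ref{thm:dichotomy} remains true if ``projective'' is replaced by ``homogeneous''.
\end{corollary}
\begin{proof}
Let $X$ be homogeneous and have the complementation property. The core from Proposition~\ref{prop:core} is non-empty and invariant under homeomorphisms. So it equals $X$, and $X$ is compact. Hence non-compact homogeneous spaces lack the complementation property, and the proof of Theorem~\ref{thm:dichotomy} applies.
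\end{proof}

Conversely, a core allows us to totalize choice at the price of a factor $2^\IN$. The proof combines the stopping technique for compact spaces with the certificates of section~\ref{sec:example}.

\begin{proposition}[Totalization with a core]
\label{prop:core-total}
If $X$ has a core, then $\T\C_X\leqC\C_{X\times2^\IN}$.
\end{proposition}
\begin{proof}
Let $C$ be a core. For every small $Y$ we fix a closed set $G^Y\In2^\IN\times X$ with projection $E_Y$. For $p\in\IN^\IN$ we put $X_s(p):=X\setminus\bigcup_{i<s}B_{p(i)}$ and $C_s(p):=C\cap X_s(p)$. Then $C_0(p)=C\neq\emptyset$. We define $J(p)\In X\times C$ by cases.
\begin{enumerate}
\item[(i)] If all $C_s(p)$ are non-empty, then $J(p):=X\times(C\cap\psi(p))$. By compactness $C\cap\psi(p)\neq\emptyset$ in this case.
\item[(ii)] Otherwise let $s$ be maximal with $C_s(p)\neq\emptyset$. Then $Y:=X_{s+1}(p)$ is small and contains $\psi(p)$. We put $J(p):=(G^Y)_{\gamma(p)}\times C_s(p)$. In this case $J(p)\neq\emptyset\iff\psi(p)=\emptyset$.
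\end{enumerate}
We verify that $J$ has a closed graph. Let $(x_j,c_j)\in J(p_j)$ and $(p_j,x_j,c_j)\to(p,x,c)$. If $p$ falls under (ii), then so do almost all $p_j$, with the same $s$, $Y$ and $C_s(p)$. Hence $(x,c)\in J(p)$. Let $p$ fall under (i), and fix $s$. For almost all $j$ we have $C_s(p_j)=C_s(p)\neq\emptyset$, and then $c_j\in C_s(p)$ whichever case applies to $p_j$. Thus $c\in\bigcap_sC_s(p)=C\cap\psi(p)$, and again $(x,c)\in J(p)$.

Let $C^+$ be $C$ together with a new isolated point $\star$, and put
\[R(p):=(\psi(p)\times\{\star\})\cup J(p)\In X\times C^+.\]
Then $R$ has a closed graph, and $R(p)\neq\emptyset$ for all $p$. The map $h:X\times C^+\to X$ with $h(x,\star):=x$ and $h(x,c):=c$ for $c\in C$ is continuous. If $\psi(p)\neq\emptyset$, then $h(R(p))\In\psi(p)$ in both cases.

Finally, let $\rho:2^\IN\to C^+$ be a continuous surjection. By Lemma~\ref{lem:families} we obtain a name of the non-empty closed set $(\id\times\rho)^{-1}(R(p))\In X\times2^\IN$ continuously from $p$. For any point $(x,u)$ of this set, $h(x,\rho(u))$ is a solution of $\T\C_X$ for the instance $\psi(p)$.
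\end{proof}

We arrive at a characterization that holds without any hypothesis on $X$.

\begin{theorem}[Choice on arbitrary spaces]
\label{thm:core}
For every computable metric space $X$ the following are equivalent:
\begin{enumerate}
\item $\T\C_{X\times2^\IN}\leqC\C_{X\times2^\IN}$.
\item $\overline{\C_{X\times2^\IN}}\leqC\C_{X\times2^\IN}$.
\item $\T\C_{X\times2^\IN}\leqC\overline{\C_{X\times2^\IN}}$.
\item $X$ has the complementation property.
\item $X$ has a core.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:basic}, condition (1) implies (2) and (3). Each of these implies (4) by Proposition~\ref{prop:complementation}, since $\Gamma_{X\times2^\IN}=\Gamma_X$. Proposition~\ref{prop:core} shows that (4) implies (5).

Now let $C$ be a core of $X$. If a closed set $V\In X\times2^\IN$ is disjoint from $C\times2^\IN$, then its projection $Y\In X$ is closed and disjoint from $C$. By Lemma~\ref{lem:Gamma}~(2) we obtain $\check\Gamma_V\In\check\Gamma_Y\In\Gamma_X=\Gamma_{X\times2^\IN}$. Hence $C\times2^\IN$ is a core of $X\times2^\IN$. Since $X\times2^\IN\times2^\IN$ is homeomorphic to $X\times2^\IN$, Proposition~\ref{prop:core-total} yields (1).
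\end{proof}

\section{Choice on Baire Space}
\label{sec:Baire}

By \cite[Corollary~11.7]{BG21} the same functions between complete computable metric spaces are strongly reducible to $\C_{\IN^\IN}$, to $\overline{\C_{\IN^\IN}}$ and to $\T\C_{\IN^\IN}$. In \cite[Question~11.8]{BG21} it is asked whether this remains true for $\leqW$. Goh, Pauly and Valenti \cite[Section~3]{GPV21} have described the $\IN^\IN$--valued functions below the completion of an arbitrary problem. The following short argument covers the totalization and metric target spaces.

\begin{proposition}[Single-valued problems]
Let $f$ be a single-valued problem with values in a computable metric space. Then
$f\leqW\C_{\IN^\IN}\iff f\leqW\overline{\C_{\IN^\IN}}\iff f\leqW\T\C_{\IN^\IN}$.
\end{proposition}
\begin{proof}
By \eqref{eq:basic} it suffices to derive the first reduction from the last one. We represent $\IN^\IN$ by the identity, and $d,\alpha$ refer to the target space of $f$. Let $K,H$ witness $f\leqW\T\C_{\IN^\IN}$, and let $p$ name an instance $u$ of $f$. Let $T_n$ be the set of numbers that a fixed machine for $H$ writes at output position $n$ on input $(p,q)$ for some $q\in\IN^\IN$. These sets are uniformly c.e.\ in $p$. Some $a\in T_n$ satisfies $d(\alpha(a),f(u))\leq2^{-n}$, and if $\psi K(p)=\emptyset$, then all $a\in T_n$ do.

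With $\LPO$ we decide whether there are $n$ and $a,b\in T_n$ with $d(\alpha(a),\alpha(b))>2^{-n+1}$. If so, then $\psi K(p)\neq\emptyset$, and we obtain $f(u)$ from $\C_{\IN^\IN}$ and $H$. If not, then every $a\in T_{n+2}$ satisfies $d(\alpha(a),f(u))\leq3\cdot2^{-n-2}<2^{-n}$, so we can compute $f(u)$ from $p$ alone. Hence $f\leqW\C_{\IN^\IN}*\LPO\leqW\C_{\IN^\IN}*\C_{\IN^\IN}\equivW\C_{\IN^\IN}$.
\end{proof}

We end with the case that our results leave open. By Propositions~\ref{prop:complementation} and \ref{prop:core} a core is necessary for the completeness of $\C_X$. The converse in Theorem~\ref{thm:core} uses both an oracle and the factor $2^\IN$.

\begin{question}
For which non-compact computable metric spaces $X$ with a core is $\C_X$ itself complete?
\end{question}

\end{document}
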